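\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\MTP}{MTP$_2$}

\begin{document}

\title{Griffiths' second inequality for $O(N)$ spins and total positivity of permanental vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\{s_i,\,i\in V\}$ be the spins of an $O(N)$ ferromagnet on a finite graph $G=(V,E)$. Griffiths' second inequality,
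\[
\av{(s_a\cdot s_b)(s_c\cdot s_d)}\ge \av{s_a\cdot s_b}\av{s_c\cdot s_d},\qquad ab,\,cd\in E,
\]
is classical for $N=1,2$ and is a long standing open problem for $N\ge3$. It is proved here for every $N$ in two situations: at all temperatures when $G$ is series-parallel, and at all sufficiently low temperatures when $G$ is arbitrary. The general case remains open.

It follows that on every tree the magnetization increases with the couplings, so that it has a single threshold. It also follows that $N/2$-permanental vectors with symmetric inverse $M$-matrix kernels are multivariate totally positive on series-parallel graphs, and on all graphs with at most four vertices.
\end{abstract}

\section{Introduction}\label{sec-1}

Let $G=(V,E)$ be a finite graph without loops or multiple edges and let $J=\{J_e,\,e\in E\}$ be non-negative numbers. The $O(N)$ ferromagnet on $G$ with couplings $J$ is the probability measure
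\begin{equation}\label{1.1}
\frac1{Z_N(J)}\exp\Big(\sum_{ij\in E}J_{ij}X_{ij}\Big)\prod_{i\in V}ds_i,\qquad X_{ij}=s_i\cdot s_j,
\end{equation}
where $ds_i$ is the uniform distribution on the unit sphere $S^{N-1}$ of $\R^N$. We write $\av F$, or $\av F_J$, for expectations and $\av{F;F'}$ for covariances. The values $N=1,2,3$ give the Ising, plane rotator and classical Heisenberg models. Throughout, `increasing' means non-decreasing in each variable.

Every monomial in the coordinates has a non-negative integral over the sphere. Expanding the exponential in (\ref{1.1}) therefore gives Griffiths' first inequality,
\begin{equation}\label{1.2}
\av{X_{i_1j_1}\cdots X_{i_nj_n}}\ge0.
\end{equation}
The second inequality, in the form considered here, is
\begin{equation}\label{1.3}
\frac{\partial}{\partial J_f}\av{X_e}=\av{X_e;X_f}\ge0,\qquad e,f\in E.
\end{equation}
Let $\GG_N$ be the class of graphs for which (\ref{1.3}) holds for all $J\ge0$. Since couplings may vanish, $\GG_N$ is closed under taking subgraphs.

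Griffiths \cite{Gr}, and Kelly and Sherman \cite{KS}, show that $\GG_1$ contains all graphs, and Ginibre \cite{Gi} shows the same for $\GG_2$. For $N\ge3$ the question has been open since then. Sylvester \cite{Sy} gives counterexamples to the stronger inequality on which Ginibre's proof rests. For $N=3,4$, Dunlop \cite{Du} and Kunz, Pfister and Vuillermot \cite{KPV} obtain inequalities for individual components of the spins, which yield (\ref{1.3}) when $e$ and $f$ have a vertex in common. Herbst \cite{He} treats arbitrary monomials in the $X_{ij}$, for all $N$, when $J=0$. See Abdesselam \cite{Ab} for related asymptotic inequalities and more of the history.

The problem has an equivalent form for permanental vectors. Let $Q$ be an $n\times n$ symmetric positive definite matrix with $Q_{ij}\le0$ for $i\ne j$, that is, a symmetric $M$-matrix, and let $U=Q^{-1}$. The graph of $Q$ has an edge $ij$ whenever $Q_{ij}<0$. The $N/2$-permanental vector $\theta=(\theta_1,\dots,\theta_n)$ with kernel $U$ is determined by
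\begin{equation}\label{1.4}
\EE\exp\Big(-\sum_{i=1}^n\lambda_i\theta_i\Big)=\det\big(I+U\operatorname{diag}(\lambda)\big)^{-N/2}.
\end{equation}
It is one half of the diagonal of a Wishart matrix with $N$ degrees of freedom. A function $p$ on a product of intervals is multivariate totally positive of order two, or \MTP, if
\begin{equation}\label{1.5}
p(x\vee y)\,p(x\wedge y)\ge p(x)\,p(y).
\end{equation}
Karlin and Rinott \cite{KR2} show that $\theta$ has an \MTP\ density when $N=1$. For a given $N$, this holds for all symmetric $M$-matrices if and only if $\GG_N$ contains all graphs; see Remark \ref{rem-eq}.

We do not decide whether $\GG_N$ contains all graphs. We prove two general theorems, which are stated in Section \ref{sec-gen}. The first passes from $N-1$ to $N$ for pairs of edges in suitable position. The second gives (\ref{1.3}) on every graph at low temperature. In Section \ref{sec-app} the first theorem is applied to series-parallel graphs, trees and permanental vectors.

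\subsection{General results}\label{sec-gen}

We regard an edge as a set of two vertices, and for $F\subseteq E$ we let $V(F)$ be the set of endpoints of the edges in $F$. We say that an edge $f$ is \emph{linked} to an edge $e$ if there are sets of edges and sets of two vertices,
\begin{equation}\label{1.6}
\{f\}=E_0\subseteq E_1\subseteq\dots\subseteq E_m=E,\qquad T_k\subseteq V(E_k),\quad T_0=f,\quad T_m=e,
\end{equation}
with $m\ge1$, such that for $k=1,\dots,m$,
\begin{equation}\label{1.7}
T_{k-1}\cap T_k\ne\emptyset,\qquad V(E_{k-1})\cap\big(V(E_k\setminus E_{k-1})\cup T_k\big)\subseteq T_{k-1}.
\end{equation}
Thus each $E_{k-1}$ is attached to the rest of $E_k$ only at its two terminals, and one of these is again a terminal of $E_k$. We choose $u_k\in T_{k-1}\cap T_k$ and call $u_1,\dots,u_m$ the \emph{pivots}. Nothing is assumed about the structure of the pieces $E_k\setminus E_{k-1}$. Edges with a common vertex are linked, with $m=1$, but linked edges can be arbitrarily far apart.

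\begin{theorem}\label{theo-link}
Let $N\ge2$. Suppose that $f$ is linked to $e$, and that $G-u\in\GG_{N-1}$ for each pivot $u$. Then, in the $O(N)$ ferromagnet on $G$,
\begin{equation}\label{1.8}
\av{X_e^p;X_f^q}\ge0
\end{equation}
for all $J\ge0$ and all integers $p,q\ge1$.
\end{theorem}

By Ginibre's theorem the hypothesis on the pivots always holds when $N=3$. So in the Heisenberg model (\ref{1.8}) holds for all linked edges of all graphs.

The proof starts from a known device. One coordinate of each spin is written as a sign times a modulus, and the FKG inequality is applied to the moduli. This appears in \cite{KPV} and in the work of Campbell and Chayes \cite{CC} on $N=3$. It singles out one axis, and for this reason it only reaches edges with a common vertex. The new ingredient is a monotonicity property of $\av{X_f^q\mid s_u\cdot s_v}$, given in (\ref{5.6}), which is symmetric in $u$ and $v$ and is preserved when the network is enlarged. It allows us to change the axis at every pivot. Theorem \ref{theo-link} is proved in Section \ref{sec-link}.

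\medskip
The next theorem places no restriction on the position of the edges. Distances are graph distances in $G$.

\begin{theorem}\label{theo-low}
Let $N\ge3$, let $G$ be connected and let $J_e>0$ for all $e\in E$. Let $\Pi=X_{i_1j_1}\cdots X_{i_nj_n}$, where the pairs $i_lj_l$ form a connected graph on a set $A\subseteq V$ with $|A|\ge2$, and let $c,d$ be distinct vertices. (None of these pairs need be an edge of $G$.) Then either $\av{\Pi;X_{cd}}_{\beta J}=0$ for all $\beta>0$, or there is an integer $k$ with $0\le k\le\dist(A,\{c,d\})$ such that
\begin{equation}\label{1.9}
\lim_{\beta\to\infty}\beta^{k+2}\av{\Pi;X_{cd}}_{\beta J}\in(0,\infty).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor-low}
For every $N$, every finite graph $G$ and every $J\ge0$, there is a $\beta_0=\beta_0(N,G,J)$ such that $\av{X_{ab};X_{cd}}_{\beta J}\ge0$ for all $a,b,c,d\in V$ and all $\beta\ge\beta_0$.
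\end{corollary}

The case $k=0$ of (\ref{1.9}) is the usual Gaussian approximation. When $\Pi=X_{ab}$ the limit is then a multiple of the square of the voltage between $a$ and $b$ produced by a current from $c$ to $d$. The difficulty is that this voltage can vanish, as it does in a balanced Wheatstone bridge. Example \ref{ex-layers} shows that any number of further terms can vanish with it. Theorem \ref{theo-low} states that the first term that survives is positive. It is proved, with Corollary \ref{cor-low}, in Section \ref{sec-low}.

\subsection{Applications}\label{sec-app}

A graph is \emph{series-parallel} if it does not have the complete graph $K_4$ as a minor. Ladders, outerplanar graphs and the diamond hierarchical lattices are examples.

\begin{theorem}\label{theo-sp}
Every series-parallel graph belongs to $\GG_N$ for every $N\ge1$. Moreover, (\ref{1.8}) holds for all pairs of its edges.
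\end{theorem}

Let $\mathbf e_1,\dots,\mathbf e_N$ be the standard basis of $\R^N$. An external field $h=\{h_i\}\ge0$ is introduced by adding $\sum_ih_i\,s_i\cdot\mathbf e_N$ to the exponent in (\ref{1.1}). The magnetization at $i$ is $\av{s_i\cdot\mathbf e_N}$.

\begin{theorem}\label{theo-tree}
Let $N\ge2$.
\begin{itemize}
\item[(i)] On a series-parallel graph the magnetizations are increasing in $h$.
\item[(ii)] On a forest the magnetizations, and the correlations $\av{X_e}$, $e\in E$, are increasing in $J$ and $h$.
\item[(iii)] On an infinite locally finite tree, let $m_\Lambda(i,J)$ be the magnetization at $i$ when all spins outside the finite set $\Lambda$ are set equal to $\mathbf e_N$. As $\Lambda$ increases to the whole tree, $m_\Lambda(i,J)$ decreases to a limit $m(i,J)$, which is increasing in $J$. In particular there is a $\beta_c\in[0,\infty]$ such that $m(i,\beta J)=0$ for $\beta<\beta_c$ and $m(i,\beta J)>0$ for $\beta>\beta_c$.
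\end{itemize}
\end{theorem}

Pemantle and Steif \cite{PS} find the threshold for a stronger property of these models on trees, which they call a robust phase transition. Part (iii) concerns the ordinary magnetization.

\medskip
We now return to (\ref{1.4}).

\begin{theorem}\label{theo-perm}
Let $Q$ be an $n\times n$ symmetric $M$-matrix. Suppose that the graph of $Q$ is series-parallel, or that $n\le4$. Then for every integer $N\ge1$ the $N/2$-permanental vector with kernel $Q^{-1}$ has an \MTP\ density.
\end{theorem}

For $S\subseteq\{1,\dots,n\}$ let $\per_\alpha U_S=\sum_\pi\alpha^{\#\pi}\prod_{i\in S}U_{i\pi(i)}$, where $\pi$ runs over the permutations of $S$ and $\#\pi$ is the number of cycles of $\pi$.

\begin{corollary}\label{cor-kot}
Let $U=Q^{-1}$ with $Q$ as in Theorem \ref{theo-perm}, and let $2\alpha$ be a positive integer. Then for all $S,T\subseteq\{1,\dots,n\}$,
\begin{equation}\label{1.10}
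\per_\alpha U_{S\cup T}\,\per_\alpha U_{S\cap T}\ge\per_\alpha U_S\,\per_\alpha U_T.
\end{equation}
\end{corollary}

For $\alpha=1$, Sra \cite{Sra} has recently proved (\ref{1.10}) for all symmetric inverse $M$-matrices, and for $\alpha=1/2$ it follows from \cite{KR2}. The new cases are $\alpha\ge3/2$.

\medskip
Theorem \ref{theo-sp} is proved in Section \ref{sec-sp} and Theorem \ref{theo-tree} in Section \ref{sec-tree}. Theorem \ref{theo-perm} and Corollary \ref{cor-kot} are proved in Section \ref{sec-perm}, where we also apply them to second order autoregressive sequences.

\section{Series-parallel graphs}\label{sec-sp}

Recall that the blocks of a graph are its maximal $2$-connected subgraphs and its bridges. Each edge lies in exactly one block.

\begin{lemma}\label{lem-block}
The families $\{X_e,\,e\in G'\}$, as $G'$ runs over the blocks of $G$, are independent. Each has the law that it has in the ferromagnet on $G'$ alone.
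\end{lemma}

\begin{proof}
Suppose that $G$ is the union of two subgraphs with at most one common vertex. Given the spin at that vertex, the spins in the two subgraphs are independent. By rotation invariance, the conditional law of the inner products within either subgraph does not depend on the value of that spin, and it is their law in the ferromagnet on that subgraph. The lemma follows by induction on the number of blocks.
\end{proof}

Two-terminal series-parallel networks are defined recursively. A single edge is one, with its endpoints as terminals. Two disjoint networks with terminals $(x,y)$ and $(x',y')$ can be joined in series, by identifying $y$ with $x'$ and taking $(x,y')$ as terminals. They can be joined in parallel, by identifying $x$ with $x'$ and $y$ with $y'$ and keeping these as terminals. We use the following classical fact; see \cite{Duf} and \cite{Ep}. If $G$ is $2$-connected and has no $K_4$ minor, and $e$ is any edge of $G$, then $G$ is a two-terminal series-parallel network whose terminals are the endpoints of $e$.

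\begin{lemma}\label{lem-splink}
In a $2$-connected series-parallel graph every edge $f$ is linked to every edge $e$.
\end{lemma}

\begin{proof}
Build $G$ as above, with the endpoints of $e$ as the final terminals. Let $E_0\subset\dots\subset E_m$ be the networks in this construction that contain $f$, and let $T_k$ be the terminals of $E_k$. A parallel step keeps both terminals and a series step keeps one. In either step the new part is attached only at terminals, and no interior vertex becomes a terminal. This is (\ref{1.7}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-sp}]
We use induction on $N$. When $N=1$ we have $X_e^2=1$, so the statement is Griffiths' theorem. Let $N\ge2$. By Lemma \ref{lem-block} we may assume that $G$ is a single block. Then $f$ is linked to $e$. This is clear if $G$ is one edge, and otherwise it is Lemma \ref{lem-splink}. For every vertex $u$ the graph $G-u$ is series-parallel, so it is in $\GG_{N-1}$ by the induction hypothesis. Theorem \ref{theo-link} now gives (\ref{1.8}).
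\end{proof}

\section{External fields and trees}\label{sec-tree}

Let $G^*$ be obtained from $G$ by adding a vertex $o$ and joining it to each $i\in V$, with coupling $J_{oi}=h_i$. The model on $G$ with field $h$ is the ferromagnet on $G^*$ conditioned on $s_o=\mathbf e_N$. This conditioning does not affect the law of the inner products. Consequently, the magnetization at $i$ is $\av{X_{oi}}$, computed on $G^*$.

\begin{proof}[Proof of Theorem \ref{theo-tree}]
(i) The edges $oi$ and $oj$ are linked, with the single pivot $o$, and $G^*-o=G$ is in $\GG_{N-1}$ by Theorem \ref{theo-sp}. By Theorem \ref{theo-link},
\[
\frac{\partial}{\partial h_j}\av{X_{oi}}=\av{X_{oi};X_{oj}}\ge0.
\]

(ii) A graph with a $K_4$ minor still has a cycle after any one vertex is deleted. Since $G^*-o$ is a forest, $G^*$ is series-parallel. Apply Theorem \ref{theo-sp} to $G^*$.

(iii) The fixed spins outside $\Lambda$ act on the forest $\Lambda$ as the field $h_j=\sum_{l\notin\Lambda}J_{jl}$. By (ii), $m_\Lambda(i,J)$ is increasing in $J$. Let $i\in\Lambda\subset\Lambda'$. In the model on $\Lambda'$, let the fields at the vertices of $\Lambda'\setminus\Lambda$ increase to infinity. The magnetization at $i$ then increases from $m_{\Lambda'}(i,J)$ to $m_\Lambda(i,J)$. Therefore the limit $m(i,J)$ exists and is increasing in $J$. It is non-negative by (\ref{1.2}).
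\end{proof}

\section{Permanental vectors}\label{sec-perm}

We use the following properties of \MTP\ functions; see \cite{FKG} and \cite{KR1}. Products and marginals of \MTP\ functions are \MTP. A smooth positive function $p$ is \MTP\ if and only if $\partial_i\partial_j\log p\ge0$ for all $i\ne j$. Suppose that a random vector $t$ has a positive continuous \MTP\ density with respect to a product measure. Then, subject to integrability:
\begin{itemize}
\item[(A)] any two increasing functions of $t$ have a non-negative covariance;
\item[(B)] if $\Phi$ is increasing then $\EE(\Phi(t)\mid t_i=x)$ is increasing in $x$.
\end{itemize}
Property (A) is the FKG inequality. Conditional expectations are always computed from the density, so they are defined for every $x$.

For $r\in[0,\infty)^V$ set $J^r_{ij}=J_{ij}r_ir_j$. The next lemma does not depend on any of our theorems, and it is used again in Section \ref{sec-link}.

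\begin{lemma}\label{lem-mtp}
If $G\in\GG_N$ then $r\mapsto Z_N(J^r)$ is \MTP\ on $[0,\infty)^V$.
\end{lemma}

\begin{proof}
Set $J_{ij}=0$ when $ij\notin E$. For $i\ne j$,
\begin{equation}\label{4.1}
\frac{\partial^2\log Z_N(J^r)}{\partial r_i\,\partial r_j}=J_{ij}\av{X_{ij}}_{J^r}+\sum_{k,l}J_{ik}J_{jl}\,r_kr_l\,\av{X_{ik};X_{jl}}_{J^r}.
\end{equation}
Each term is non-negative by (\ref{1.2}) or (\ref{1.3}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-perm}]
We can write $\theta_i=|\phi_i|^2/2$, where $\phi_i\in\R^N$ and the $N$ coordinates of $\phi$ are independent mean zero Gaussian vectors with covariance $U=Q^{-1}$. Let $J_{ij}=-Q_{ij}$ for $i\ne j$. Using polar coordinates, we see that $r_i=|\phi_i|$, $i=1,\dots,n$, have a joint density proportional to
\begin{equation}\label{4.2}
Z_N(J^r)\prod_{i=1}^nr_i^{N-1}e^{-Q_{ii}r_i^2/2}.
\end{equation}
When the graph of $Q$ is series-parallel, this is \MTP\ by Theorem \ref{theo-sp} and Lemma \ref{lem-mtp}. The change of variables $\theta_i=r_i^2/2$ preserves (\ref{1.5}).

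The only graph with at most four vertices that is not series-parallel is $K_4$. So let $n=4$ and $Q_{ij}<0$ for all $i\ne j$. Let $y$ be the first column of $Q$ and set
\[
\rho=\min_{2\le j<k\le4}\frac{-Q_{jk}}{y_jy_k}>0,\qquad Q'=Q+\rho\,yy^T.
\]
The matrix $Q'$ is positive definite. We have $Q'_{1j}=(1+\rho Q_{11})Q_{1j}<0$ for $j\ne1$. The other off-diagonal entries are non-positive, and at least one is zero. Thus $Q'$ is an $M$-matrix with a series-parallel graph.

By the Sherman--Morrison formula, $(Q')^{-1}$ is obtained from $U$ by subtracting $\epsilon=\rho/(1+\rho Q_{11})$ from $U_{11}$. Let $\eta$ be a mean zero Gaussian vector with covariance $(Q')^{-1}$, and let $\eta_0=\eta_1+\sqrt\epsilon\,\zeta$, where $\zeta$ is an independent standard normal variable. The inverse covariance of $(\eta_0,\dots,\eta_4)$ is an $M$-matrix. Its graph is that of $Q'$ together with the edge $\{0,1\}$, so it is series-parallel. The corresponding permanental vector therefore has an \MTP\ density. Since $(\eta_0,\eta_2,\eta_3,\eta_4)$ has covariance $U$, the density of $\theta$ is one of its marginals.
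\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-kot}]
With $N=2\alpha$ we have $\EE\prod_{i\in S}\theta_i=\per_\alpha U_S$; see \cite{VJ}. Multiply the density of $\theta$ by $\prod_{i\in S\cap T}\theta_i$ and normalize. The result is again \MTP. Applying (A) to $\prod_{i\in S\setminus T}\theta_i$ and $\prod_{i\in T\setminus S}\theta_i$ gives (\ref{1.10}).
\end{proof}

\begin{example}
Let $\zeta_1,\zeta_2,\dots$ be independent standard normal variables and let
\[
\eta_j=p_1\eta_{j-1}+p_2\eta_{j-2}+\zeta_j,\qquad\eta_0=\eta_{-1}=0,
\]
where $p_1,p_2>0$ and $p_1+p_2\le1$. Marcus and Rosen \cite{MR} show that the covariance of this sequence is the potential of a Markov chain with a five-diagonal generator, and they study the associated permanental sequences. The inverse covariance $Q$ of $(\eta_1,\dots,\eta_n)$ has entries
\[
Q_{j,j+1}=-p_1(1-p_2),\quad Q_{j,j+2}=-p_2\quad(j\le n-2),\qquad Q_{n-1,n}=-p_1,
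\]
and no other non-zero entries above the diagonal. Its graph is a strip of triangles, which is outerplanar. By Theorem \ref{theo-perm}, all finite dimensional densities of the $N/2$-permanental sequence with this kernel are \MTP, for every $N$.
\end{example}

\begin{remark}\label{rem-eq}
If $\GG_N$ contains all graphs, then (\ref{4.2}) is \MTP\ for every symmetric $M$-matrix, by Lemma \ref{lem-mtp}. Conversely, assume the latter. Then $Z_N(J^r)$ is \MTP\ for every graph and every $J$, since the diagonal of $Q$ can be taken as large as we wish. Given $G$, $J$, $e$ and $f$, add a vertex $x$ joined to the endpoints of $e$ and a vertex $y$ joined to the endpoints of $f$, with couplings equal to one. Set $r_i=1$ for $i\in V$. Integrating over $s_x$ produces the factor $1+r_x^2(1+X_e)/N+O(r_x^4)$, and similarly for $s_y$. Therefore, as $r_x,r_y\downarrow0$,
\[
\frac1{r_xr_y}\,\frac{\partial^2\log Z_N(J^r)}{\partial r_x\,\partial r_y}\longrightarrow\frac4{N^2}\av{X_e;X_f}_J,
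\]
and (\ref{1.3}) follows.
\end{remark}

\section{Proof of Theorem \ref{theo-link}}\label{sec-link}

Consider the ferromagnet on the graph $(V(F),F)$, where $F\subseteq E$. Let $u\in V(F)$ be a vertex with $G-u\in\GG_{N-1}$. By rotation invariance we may fix $s_u=\mathbf e_N$. Write
\begin{equation}\label{5.1}
s_i=(r_i\omega_i,\,t_i\sigma_i),\qquad t_i\in[0,1],\quad r_i=(1-t_i^2)^{1/2},\quad\sigma_i=\pm1,\quad\omega_i\in S^{N-2},
\end{equation}
so that $t_u=\sigma_u=1$ and $r_u=0$. Under $ds_i$ the variables $t_i$, $\sigma_i$ and $\omega_i$ are independent, and the last two are uniformly distributed. Furthermore,
\begin{equation}\label{5.2}
X_{ij}=t_it_j\,\sigma_i\sigma_j+r_ir_j\,\omega_i\cdot\omega_j.
\end{equation}
For $u\in P\subseteq V(F)$, let $\EE^P$ denote expectation conditioned on $\sigma_i=1$ for all $i\in P$. By (\ref{5.2}), given $t$, the signs form an Ising ferromagnet with couplings $J^t$ in which the signs in $P$ are fixed. In any such Ising model, products of signs have non-negative expectations and covariances \cite{KS}. Hence these expectations increase with the couplings and with $P$.

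The next lemma is the device of \cite{KPV,CC} mentioned in the introduction.

\begin{lemma}\label{lem-split}
Under $\EE^P$ the vector $t=\{t_i,\,i\ne u\}$ has a positive continuous \MTP\ density $p^P$ with respect to a product measure. For every $w\in V(F)$ the ratio $p^{P\cup\{w\}}/p^P$ is increasing.
\end{lemma}

\begin{proof}
By (\ref{5.2}), $p^P(t)$ is proportional to $I^P(t)\,Z_{N-1}(J^r)$, where $I^P(t)$ is the partition function of the Ising model just described. The calculation (\ref{4.1}) shows that $I^P$ is \MTP. Since $r_u=0$, the second factor is a partition function on a subgraph of $G-u$, and by Lemma \ref{lem-mtp} it is \MTP\ in $r$. The map $t\mapsto r$ reverses the order in every coordinate, so it only interchanges $\vee$ and $\wedge$ in (\ref{1.5}). Hence the second factor is \MTP\ in $t$ as well.

Finally, $I^{P\cup\{w\}}(t)/I^P(t)=(1+\EE^P(\sigma_w\mid t))/2$, which is increasing in $t$.
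\end{proof}

Now suppose that $f\in F$, and let $T=\{u,v\}\subseteq V(F)$. Integrate
\[
\exp\Big(\sum_{ij\in F}J_{ij}X_{ij}\Big)\qquad\text{and}\qquad X_f^q\exp\Big(\sum_{ij\in F}J_{ij}X_{ij}\Big)
\]
over the spins in $V(F)\setminus T$. The results depend only on $x=s_u\cdot s_v$, and we denote them by $K(x)$ and $K^f(x)$. For $0\le x\le1$ set
\begin{equation}\label{5.3}
g(x)=\frac{K^f(x)}{K(x)},\qquad\bar g(x)=\frac{K^f(x)+K^f(-x)}{K(x)+K(-x)},\qquad\tau(x)=\frac{K(x)-K(-x)}{K(x)+K(-x)}.
\end{equation}
These functions depend on $F$ and $T$, but not on which vertex of $T$ is called $u$. In the coordinates (\ref{5.1}),
\begin{equation}\label{5.4}
g(x)=\EE^{\{u,v\}}(X_f^q\mid t_v=x),\qquad\bar g(x)=\EE^{\{u\}}(X_f^q\mid t_v=x),
\end{equation}
and
\begin{equation}\label{5.5}
\tau(x)=\EE^{\{u\}}(\sigma_v\mid t_v=x).
\end{equation}

\begin{lemma}\label{lem-tau}
If $G-u\in\GG_{N-1}$ for some $u\in T$, then $\tau$ is non-negative and increasing.
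\end{lemma}

\begin{proof}
The function $\EE^{\{u\}}(\sigma_v\mid t)$ is non-negative and increasing in $t$. Use (\ref{5.5}), Lemma \ref{lem-split} and property (B).
\end{proof}

We say that the pair $(F,T)$ is \emph{monotone} if
\begin{equation}\label{5.6}
g\text{ and }\bar g\text{ are increasing on }[0,1],\qquad\text{and}\qquad g\ge\bar g.
\end{equation}
Note that we do not ask that $K^f/K$ be increasing on all of $[-1,1]$. That can fail for two edges in series. The next lemma is the main step in the proof.

\begin{lemma}\label{lem-step}
Let $f\in F\subseteq F'\subseteq E$, $T=\{u,v\}\subseteq V(F)$ and $T'=\{u,w\}\subseteq V(F')$, where $w=v$ is allowed. Assume that $G-u\in\GG_{N-1}$ and
\begin{equation}\label{5.7}
V(F)\cap\big(V(F'\setminus F)\cup T'\big)\subseteq T.
\end{equation}
If $(F,T)$ is monotone, then so is $(F',T')$.
\end{lemma}

\begin{proof}
We work in the ferromagnet on $F'$ with $s_u=\mathbf e_N$. The functions $K,K^f,g,\bar g,\tau$ refer to $(F,T)$, and $g_1,\bar g_1$ refer to $(F',T')$. Let $O$ be the set of vertices of $V(F')$ that are not in $V(F)\setminus T$. It contains $u$, $v$ and $w$. Let $P$ be either $\{u\}$ or $\{u,w\}$, and set
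\[
\Phi^P(t)=\EE^P\big(X_f^q\mid t_i,\ i\in O\big).
\]
By (\ref{5.4}),
\begin{equation}\label{5.8}
g_1(x)=\EE^{\{u,w\}}\big(\Phi^{\{u,w\}}\mid t_w=x\big),\qquad\bar g_1(x)=\EE^{\{u\}}\big(\Phi^{\{u\}}\mid t_w=x\big).
\end{equation}

We now compute $\Phi^P$. By (\ref{5.7}), no edge of $F'\setminus F$ meets $V(F)\setminus T$. Integrating over the spins in that set therefore gives $K(t_v\sigma_v)$, or $K^f(t_v\sigma_v)$ when $X_f^q$ is inserted. Integrating next over $\omega_i$, $i\in O$, gives a factor that does not involve the signs. What remains is the Ising model on $O$ with edges $F'\setminus F$, couplings $J^t$, and the signs in $P$ fixed. Let $\mu=\mu^P(t)$ be the mean of $\sigma_v$ in this Ising model. Then $0\le\mu\le1$, and $\mu$ increases with $t$ and with $P$. We obtain
\[
\Phi^P(t)=\frac{(1+\mu)K^f(t_v)+(1-\mu)K^f(-t_v)}{(1+\mu)K(t_v)+(1-\mu)K(-t_v)}.
\]
The numerator equals $2\mu K^f(t_v)+(1-\mu)(K^f(t_v)+K^f(-t_v))$, and the denominator equals $(1+\mu\tau(t_v))(K(t_v)+K(-t_v))$. Hence
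\begin{equation}\label{5.9}
\Phi^P(t)=\lambda\,g(t_v)+(1-\lambda)\,\bar g(t_v),\qquad\text{where}\quad1-\lambda=\frac{1-\mu}{1+\mu\,\tau(t_v)}.
\end{equation}
By Lemma \ref{lem-tau}, $\lambda$ lies in $[0,1]$ and increases with $t$ and with $P$. It follows from (\ref{5.6}) and (\ref{5.9}) that
\begin{equation}\label{5.10}
\Phi^{\{u\}}\text{ and }\Phi^{\{u,w\}}\text{ are increasing},\qquad\text{and}\qquad\Phi^{\{u,w\}}\ge\Phi^{\{u\}}.
\end{equation}

By (\ref{5.8}), Lemma \ref{lem-split} and (B), the functions $g_1$ and $\bar g_1$ are increasing. Furthermore,
\[
g_1(x)\ge\EE^{\{u,w\}}\big(\Phi^{\{u\}}\mid t_w=x\big)\ge\EE^{\{u\}}\big(\Phi^{\{u\}}\mid t_w=x\big)=\bar g_1(x).
\]
The first inequality comes from (\ref{5.10}). The second is (A), applied under $\EE^{\{u\}}(\,\cdot\mid t_w=x)$ to the increasing functions $\Phi^{\{u\}}$ and $p^{\{u,w\}}/p^{\{u\}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-link}]
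For $(E_0,T_0)$ we have $K(x)=e^{J_fx}$ and $g(x)=x^q$. Also $\bar g(x)=x^q$ if $q$ is even, and $\bar g(x)=x^q\tanh(J_fx)$ if $q$ is odd. So $(E_0,T_0)$ is monotone. Apply Lemma \ref{lem-step} $m$ times, with $u=u_k$ at the $k$-th step. We conclude that $(E,e)$ is monotone.

Let $K,K^f,g,\bar g,\tau$ now refer to $(E,e)$. Lemma \ref{lem-tau} applies, with $u=u_m$. Let $Y=|X_e|$. The law of $X_e$ has a density proportional to $K$ with respect to a symmetric measure on $[-1,1]$. Therefore $\av{X_f^q\mid Y}=\bar g(Y)$.

If $p$ is even, then $\av{X_e^p;X_f^q}=\av{Y^p;\bar g(Y)}$. This is non-negative, because it is the covariance of two increasing functions of $Y$.

If $p$ is odd, then $\av{X_e^p\mid Y}=Y^p\tau(Y)$, and
\begin{align*}
\av{X_e^pX_f^q\mid Y}&=Y^p\,\frac{K^f(Y)-K^f(-Y)}{K(Y)+K(-Y)}\\
&=Y^p\big((1+\tau(Y))\,g(Y)-\bar g(Y)\big)\ge Y^p\tau(Y)\,\bar g(Y).
\end{align*}
Hence $\av{X_e^p;X_f^q}\ge\av{Y^p\tau(Y);\bar g(Y)}$, which is non-negative for the same reason.
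\end{proof}

\section{Proof of Theorem \ref{theo-low}}\label{sec-low}

In this section $N$, $G$, $J$, $c$ and $d$ are fixed, as in Theorem \ref{theo-low}, and all expectations refer to the couplings $\beta J$. Set
\[
D_{xy}=1-X_{xy}=\tfrac12|s_x-s_y|^2,\qquad H=\sum_{ij\in E}J_{ij}D_{ij},
\]
so that (\ref{1.1}) is proportional to $e^{-\beta H}$. We write $\|\cdot\|$ for its $L^2$ norm.

Let $(Lh)_i=\sum_jJ_{ij}(h_i-h_j)$, and let $(\cdot,\cdot)$ be the inner product of $\R^V$. A function $h$ is harmonic on a set if $Lh$ vanishes there. For $x,y\in V$ let $u^{xy}$ be the solution of
\begin{equation}\label{6.1}
Lu^{xy}=\delta_x-\delta_y,\qquad u^{xy}_c=0,
\end{equation}
and let $v=u^{cd}$. Since $L$ is symmetric,
\begin{equation}\label{6.2}
h_x-h_y=(u^{xy},Lh),\qquad h\in\R^V.
\end{equation}

Fix a vertex $o$ and rotate so that $s_o=\mathbf e_N$. Let $\xi_i\in\R^{N-1}$ consist of the first $N-1$ coordinates of $s_i$. The function $H$ has its only minimum when all spins equal $\mathbf e_N$, and near this point
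\[
H=\frac12\sum_{ij\in E}J_{ij}|\xi_i-\xi_j|^2+O(|\xi|^4).
\]
By Laplace's method, the complement of a fixed neighborhood of the minimum has exponentially small probability, and
\begin{equation}\label{6.3}
\{\beta D_{xy}\}\longrightarrow\{\tfrac12|\phi_x-\phi_y|^2\}\qquad\text{as }\beta\to\infty,
\end{equation}
in law and with all moments. Here the $N-1$ coordinates of $\phi$ are independent mean zero Gaussian fields. In each of them, the covariance of the differences at $x,y$ and at $z,w$ is $u^{zw}_x-u^{zw}_y$.

We consider polynomials in $\beta^{-1}$ and the $D_{xy}$, and give each of these variables degree one. By (\ref{6.3}), a monomial of degree $l$ has norm $O(\beta^{-l})$.

Let $A\subseteq V$ with $|A|\ge2$. By a \emph{form on $A$} we mean a non-negative quadratic form $R$ on $\R^A$ that vanishes on the constant functions and only on them. We can write $R(h)=\sum_\nu(b^\nu,h)^2$, where the vectors $b^\nu$ span the space of functions on $A$ with sum zero. Set
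\begin{equation}\label{6.4}
R[s]=\frac12\sum_\nu\Big|\sum_{x\in A}b^\nu_xs_x\Big|^2=-\frac12\sum_\nu\sum_{x,y\in A}b^\nu_xb^\nu_yD_{xy}.
\end{equation}
By (\ref{6.3}),
\begin{equation}\label{6.5}
\lim_{\beta\to\infty}\beta^2\av{R[s];D_{cd}}=\frac{N-1}2\sum_\nu(b^\nu,v)^2=\frac{N-1}2\,R(v).
\end{equation}

Let $F=F_\beta$ be a family of bounded $O(N)$-invariant functions of $\{s_x,\,x\in A\}$. We say that $F$ is \emph{of type $(k,A,R)$} if for every $M$,
\begin{equation}\label{6.6}
\big\|F-C_\beta-\beta^{-k}R[s]-P\big\|=O(\beta^{-M})
\end{equation}
for some non-random $C_\beta$ and some polynomial $P$ in $\beta^{-1}$ and $\{D_{xy},\,x,y\in A\}$ whose monomials all have degree at least $k+2$. Both $C_\beta$ and $P$ may depend on $M$. For such a family, (\ref{6.5}) and the Cauchy--Schwarz inequality give
\begin{equation}\label{6.7}
\lim_{\beta\to\infty}\beta^{k+2}\av{F;D_{cd}}=\frac{N-1}2\,R(v).
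\end{equation}
The limit is positive unless $v$ is constant on $A$. The next two lemmas show how to move $A$ closer to $\{c,d\}$ when it is.

\begin{lemma}\label{lem-pot}
Suppose that $|A|\ge2$ and that $v$ is constant on $A$. Let
\[
B=\{i\in V:\ u^{xy}_i\ne0\text{ for some }x,y\in A\},
\]
and let $W$ be the set of vertices outside $B$ that have a neighbor in $B$. Then $c,d\notin B$, and one of the following holds.
\begin{itemize}
\item[(i)] $|W|=1$ and $A\subseteq B\cup W$.
\item[(ii)] $|W|\ge2$ and $A\subseteq B$. In this case $\dist(W,\{c,d\})<\dist(A,\{c,d\})$, every connected component of $B$ meets $A$, and every function that is harmonic on $B$ is constant on $A$.
\end{itemize}
\end{lemma}

\begin{proof}
For $x,y\in A$, (\ref{6.2}) gives $u^{xy}_c-u^{xy}_d=v_x-v_y=0$. Thus $c,d\notin B$. For $x\ne y$ we have $u_x^{xy}-u_y^{xy}=(u^{xy},Lu^{xy})>0$, so $B$ is not empty. Since $G$ is connected, neither is $W$.

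Suppose that some $y\in A$ is not in $B$. For $x\in A\setminus\{y\}$ the function $u^{xy}$ takes its minimum at $y$, by the minimum principle. So $u^{xy}\ge u_y^{xy}=0$, and $x\in B$. Let $u=\sum_{x\in A}u^{xy}$. Since $u^{xx'}=u^{xy}-u^{x'y}$, we have $B=\{u>0\}$. Therefore $(Lu)_w<0$ for every $w\in W$, which by (\ref{6.1}) forces $w=y$. So (i) holds.

Suppose now that $A\subseteq B$. If $|W|=1$ we again have (i), and it remains to check the assertions in (ii). A shortest path from $A$ to $\{c,d\}$ starts in $B$ and ends outside it, so it meets $W$ after at least one step. On a component of $B$ that misses $A$, each $u^{xy}$ would be harmonic with zero boundary values, and hence zero. This contradicts the definition of $B$. The last assertion follows from (\ref{6.2}), since $u^{xy}$ vanishes off $B$.
\end{proof}

\begin{lemma}\label{lem-move}
In case (ii) of Lemma \ref{lem-pot}, let $F$ be of type $(k,A,R)$. Then $\av{F\mid s_i,\ i\notin B}$ is of type $(k+1,W,R')$, where
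\begin{equation}\label{6.8}
R'(h)=\frac12\sum_{ij\in E}J_{ij}\,\kappa_{ij}\,(\hat h_i-\hat h_j)^2,
\end{equation}
\begin{equation}\label{6.9}
\kappa_{ij}=\sum_\nu\Big((u^\nu_i-u^\nu_j)^2+(N-2)\big((u^\nu_i)^2+(u^\nu_j)^2\big)\Big).
\end{equation}
Here $\hat h$ is the extension of $h\in\R^W$ that is harmonic on $B$, and $u^\nu$ is the solution of $Lu^\nu=b^\nu$ with $u^\nu_c=0$. Only edges that meet $B$ contribute to (\ref{6.8}).
\end{lemma}

\begin{proof}
The $u^\nu$ span the same space as the $u^{xy}$, $x,y\in A$. Since $N\ge3$, it follows that $\kappa_{ij}>0$ precisely when the edge $ij$ meets $B$. If $R'(h)=0$, then $\hat h$ is constant on each component of $B$ together with its neighbors. Each component meets $A$, and $\hat h$ is constant on $A$, so $h$ is constant. Thus $R'$ is a form on $W$.

\medskip
\noindent\emph{Step 1. Laplace's expansion.} Let $P$ be a homogeneous polynomial of degree $m\ge1$ in $\{D_{xy},\,x,y\in A\}$. Its conditional expectation $\bar P$, given the spins outside $B$, is an invariant function of the spins in $W$. Choose $o\in W$, set $s_o=\mathbf e_N$, and let $\xi=\{\xi_x,\,x\in W\}$.

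When all spins in $W$ equal $\mathbf e_N$, the function $H$ of the spins in $B$ has a unique minimum. Its Hessian there is the restriction $L_B$ of $L$ to $B$, in each of the $N-1$ coordinates, and $L_B$ is positive definite. Consequently, when the spins in $W$ are close to $\mathbf e_N$, there is a unique minimum $s^*=s^*(\xi)$. It is smooth in $\xi$ and has a positive definite Hessian $\HH$. By uniqueness the first $N-1$ coordinates of $s^*$ are odd functions of $\xi$, and their linear part is the harmonic extension of $\xi$. By Lemma \ref{lem-pot},
\begin{equation}\label{6.10}
s^*_x-s^*_y=O(|\xi|^3),\qquad x,y\in A.
\end{equation}

Laplace's method with parameters (see \cite[Section 7.7]{Ho}) gives, for every $M$, and uniformly for $\xi$ near zero,
\begin{equation}\label{6.11}
\bar P=\sum_{j<M}\beta^{-j}f_j(\xi)+O(\beta^{-M}).
\end{equation}
The functions $f_j$ are smooth and $O(N-1)$-invariant, and
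\begin{equation}\label{6.12}
f_0=P(s^*),\qquad f_1=\tfrac12\tr\big(\HH^{-1}\nabla^2P(s^*)\big)+O\big(|\nabla P(s^*)|\big).
\end{equation}
Expanding each $f_j$ by Taylor's theorem, we get
\begin{equation}\label{6.13}
\bar P=\sum_{l<M}S_l(\beta^{-1},\xi)+O\big((\beta^{-1}+|\xi|^2)^M\big).
\end{equation}
By the first fundamental theorem for the orthogonal group \cite{We}, we may take $S_l$ to be a homogeneous polynomial of degree $l$ in $\beta^{-1}$ and the inner products
\begin{equation}\label{6.14}
\xi_x\cdot\xi_y=D_{ox}+D_{oy}-D_{xy}-D_{ox}D_{oy},\qquad x,y\in W.
\end{equation}
After the substitution (\ref{6.14}), all monomials of $S_l$ have degree at least $l$. Moreover $\|\bar P-\sum_{l<M}S_l\|=O(\beta^{-M})$. This follows from (\ref{6.3}) and (\ref{6.13}), since all the functions involved are bounded and the region in which (\ref{6.13}) is not available has exponentially small probability.

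\medskip
\noindent\emph{Step 2. The leading term is constant.} Take $M>m$, put $\xi=\beta^{-1/2}\eta$ with $\eta$ fixed, and let $\beta\to\infty$. Conditionally, $\{\beta^{1/2}\xi_i,\,i\in B\}$ converges, with all moments, to a Gaussian field. Its covariance does not depend on $\eta$, and its mean is the harmonic extension of $\eta$, which is constant on $A$. Therefore $\beta^m\bar P$ has a finite limit that does not depend on $\eta$. Comparing this with (\ref{6.13}) shows that
\begin{equation}\label{6.15}
S_l=0\quad\text{for }l<m,\qquad S_m=\text{const}\cdot\beta^{-m}.
\end{equation}
So, up to the error in (\ref{6.13}), $\bar P$ is the sum of a non-random term and monomials of degree at least $m+1$.

\medskip
\noindent\emph{Step 3. The next term when $P=R[s]$.} Here $m=1$. By (\ref{6.4}) and (\ref{6.10}), $f_0=O(|\xi|^6)$ and $\nabla P(s^*)=O(|\xi|^3)$. Hence $S_2$ is the sum of a constant multiple of $\beta^{-2}$ and $\beta^{-1}$ times the quadratic part of $f_1$. This quadratic part is a linear combination of the $\xi_x\cdot\xi_y$, so it suffices to compute it when $\xi_x=h_x\mathbf e_1$ for $x\in W$.

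For such data the minimum $s^*$ lies in the plane of $\mathbf e_1$ and $\mathbf e_N$, again by uniqueness. The angle from $\mathbf e_N$ to $s_i^*$ is $\vartheta_i=\hat h_i+O(|h|^3)$. Use normal coordinates $(y_i,z_i)\in\R\times\R^{N-2}$ at $s_i^*$, with $y_i$ in the plane and $z_i$ orthogonal to it, and set $y_i=0$, $z_i=0$ for $i\in W$. Let $\gamma_{ij}=\cos(\vartheta_i-\vartheta_j)$. The terms of second order in $s_i\cdot s_j$ are
\[
\gamma_{ij}\Big(y_iy_j-\tfrac12\big(y_i^2+|z_i|^2+y_j^2+|z_j|^2\big)\Big)+z_i\cdot z_j.
\]
So the Hessian of $D_{ij}$ is the quadratic form
\begin{equation}\label{6.16}
(y_i-y_j)^2+|z_i-z_j|^2-(1-\gamma_{ij})\big((y_i-y_j)^2+|z_i|^2+|z_j|^2\big).
\end{equation}
For $i,j\in A$ we have $1-\gamma_{ij}=O(|h|^6)$. Up to this error, $\nabla^2P(s^*)$ equals $\sum_\nu b^\nu(b^\nu)^T$ in each of the $N-1$ coordinates, by (\ref{6.4}).

For edges that meet $B$ we have $1-\gamma_{ij}=(\hat h_i-\hat h_j)^2/2+O(|h|^4)$. Thus, up to $O(|h|^4)$, $\HH$ equals $L_B-\Delta_1$ in the coordinate $y$, and $L_B-\Delta_2$ in each of the $N-2$ coordinates of $z$, where
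\begin{align*}
(u,\Delta_1u)&=\frac12\sum_{ij}J_{ij}(\hat h_i-\hat h_j)^2(u_i-u_j)^2,\\
(u,\Delta_2u)&=\frac12\sum_{ij}J_{ij}(\hat h_i-\hat h_j)^2(u_i^2+u_j^2),
\end{align*}
for $u$ vanishing off $B$. Since $u^\nu$ vanishes off $B$, we have $L_B^{-1}b^\nu=u^\nu$, and therefore, for $l=1,2$,
\[
\big(b^\nu,(L_B-\Delta_l)^{-1}b^\nu\big)=(b^\nu,u^\nu)+(u^\nu,\Delta_lu^\nu)+O(|h|^4).
\]
It now follows from (\ref{6.12}) that the quadratic part of $f_1$ is
\[
\frac12\sum_\nu\Big((u^\nu,\Delta_1u^\nu)+(N-2)(u^\nu,\Delta_2u^\nu)\Big)=\frac12R'(h).
\]
For general $\xi$ it is the sum of $R'/2$ over the $N-1$ coordinates of $\xi$. By (\ref{6.4}) and (\ref{6.14}) this differs from $R'[s]$ by terms of degree two. Thus the conditional expectation of $R[s]$ is of type $(1,W,R')$.

\medskip
To finish, take conditional expectations in (\ref{6.6}). This does not increase the norm. By Step 3, $\beta^{-k}R[s]$ is transformed into a family of type $(k+1,W,R')$. By Step 2, each of the remaining monomials is transformed into a non-random term plus monomials of degree at least $k+3$, with an error of norm $O(\beta^{-M})$.
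\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-low}]
Let $F_0=1-\Pi$, $A_0=A$ and $R_0(h)=\sum_{l=1}^n(h_{i_l}-h_{j_l})^2$. Since the pairs $i_lj_l$ connect $A$, $R_0$ is a form on $A$. Expanding $\Pi=\prod_l(1-D_{i_lj_l})$ shows that $F_0$ is of type $(0,A_0,R_0)$.

Suppose that we have $F_k$ of type $(k,A_k,R_k)$ with
\begin{equation}\label{6.17}
\av{\Pi;X_{cd}}=\av{F_k;D_{cd}}\qquad\text{for all }\beta>0,
\end{equation}
as we do when $k=0$. If $v$ is not constant on $A_k$, then (\ref{6.7}) gives (\ref{1.9}). Otherwise apply Lemma \ref{lem-pot} to $A_k$ and set $F_{k+1}=\av{F_k\mid s_i,\ i\notin B}$. Since $c,d\notin B$, (\ref{6.17}) holds with $F_{k+1}$ in place of $F_k$.

In case (i), $F_{k+1}$ is an invariant function of a single spin. It is therefore constant, and the covariance vanishes for all $\beta$. In case (ii), Lemma \ref{lem-move} shows that $F_{k+1}$ is of type $(k+1,A_{k+1},R_{k+1})$, with $A_{k+1}=W$. The distance from $A_k$ to $\{c,d\}$ decreases at each such step, so there are at most $\dist(A,\{c,d\})$ of them.
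\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-low}]
For $N\le2$ this is contained in the theorems of Griffiths and Ginibre, applied to the complete graph on $V$. Let $N\ge3$, delete the edges with $J_e=0$, and assume that $a\ne b$ and $c\ne d$. If $a$ and $b$ lie in different components, then $\av{X_{ab}}=0$ and the inequality follows from (\ref{1.2}). The same is true for $c$ and $d$. If the two pairs lie in two different components, then $X_{ab}$ and $X_{cd}$ are independent. In the remaining case Theorem \ref{theo-low} applies to the component that contains all four vertices. There are only finitely many choices of $a,b,c,d$.
\end{proof}

\begin{example}\label{ex-layers}
Let $V$ consist of layers $0,1,\dots,n$ with two vertices each, where $n\ge1$. Join each vertex to both vertices of the next layer, with $J_e=1$. Let layer $0$ be $\{a,b\}$ and layer $n$ be $\{c,d\}$.

The function $v$ is constant on the union of the layers below $n$. If $x$ and $y$ lie in layers $0,\dots,k$, with $k<n$, then $u^{xy}$ vanishes on all later layers. Hence, for $\Pi=X_{ab}$, the set $A_k$ is contained in layers $0,\dots,k$. The graph has no cut vertex, so case (i) of Lemma \ref{lem-pot} does not occur. Therefore $\av{X_{ab};X_{cd}}$ has exact order $\beta^{-n-2}$, and the bound on $k$ in Theorem \ref{theo-low} is attained.

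When $n=1$ the graph is a $4$-cycle. In (\ref{6.9}) we have $u_a=-u_b=1/2$, so that $\kappa_{ij}=(N-1)/4$ on each edge and $R'(v)=(N-1)/8$. By (\ref{6.7}),
\[
\av{X_{ab};X_{cd}}\sim\frac{(N-1)^2}{16\,\beta^3}\qquad\text{as }\beta\to\infty.
\]
\end{example}

\begin{remark}
The number $\beta_0$ in Corollary \ref{cor-low} depends on $J$, and the proof gives no uniform bound for it. The smallest graph that Theorem \ref{theo-sp} does not cover is $K_4$. For $N\ge3$ we do not know whether (\ref{1.3}) holds for two disjoint edges of $K_4$ at all temperatures.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ab} A. Abdesselam, Non-Abelian correlation inequalities and stable determinantal polynomials, arXiv preprint, (2022).

\bibitem{CC} M. Campbell and L. Chayes, The isotropic $O(3)$ model and the Wolff representation, \emph{J. Phys. A}, 31, (1998), L255--L259.

\bibitem{Duf} R. J. Duffin, Topology of series-parallel networks, \emph{J. Math. Anal. Appl.}, 10, (1965), 303--318.

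\bibitem{Du} F. Dunlop, Correlation inequalities for multicomponent rotators, \emph{Comm. Math. Phys.}, 49, (1976), 247--256.

\bibitem{Ep} D. Eppstein, Parallel recognition of series-parallel graphs, \emph{Inform. and Comput.}, 98, (1992), 41--55.

\bibitem{FKG} C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, Correlation inequalities on some partially ordered sets, \emph{Comm. Math. Phys.}, 22, (1971), 89--103.

\bibitem{Gi} J. Ginibre, General formulation of Griffiths' inequalities, \emph{Comm. Math. Phys.}, 16, (1970), 310--328.

\bibitem{Gr} R. B. Griffiths, Correlations in Ising ferromagnets I, II, \emph{J. Math. Phys.}, 8, (1967), 478--489.

\bibitem{He} I. Herbst, Griffiths inequalities for non-interacting rotors, arXiv preprint, (2022).

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Second Edition, Springer, Berlin, (1990).

\bibitem{KR1} S. Karlin and Y. Rinott, Classes of orderings of measures and related correlation inequalities I. Multivariate totally positive distributions, \emph{J. Multivariate Anal.}, 10, (1980), 467--498.

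\bibitem{KR2} S. Karlin and Y. Rinott, Total positivity properties of absolute value multinormal variables with applications to confidence interval estimates and related probabilistic inequalities, \emph{Ann. Statist.}, 9, (1981), 1035--1049.

\bibitem{KS} D. G. Kelly and S. Sherman, General Griffiths' inequalities on correlations in Ising ferromagnets, \emph{J. Math. Phys.}, 9, (1968), 466--484.

\bibitem{KPV} H. Kunz, C.-E. Pfister and P.-A. Vuillermot, Inequalities for some classical spin vector models, \emph{J. Phys. A}, 9, (1976), 1673--1683.

\bibitem{MR} M. B. Marcus and J. Rosen, Asymptotic properties of permanental sequences, arXiv preprint, (2019).

\bibitem{PS} R. Pemantle and J. E. Steif, Robust phase transitions for Heisenberg and other models on general trees, \emph{Ann. Probab.}, 27, (1999), 876--912.

\bibitem{Sra} S. Sra, A Koteljanskii inequality for permanents, arXiv:2609.39979, (2026).

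\bibitem{Sy} G. S. Sylvester, The Ginibre inequality, \emph{Comm. Math. Phys.}, 73, (1980), 105--114.

\bibitem{VJ} D. Vere-Jones, Alpha-permanents and their applications to multivariate gamma, negative binomial and ordinary binomial distributions, \emph{New Zealand J. Math.}, 26, (1997), 125--149.

\bibitem{We} H. Weyl, \emph{The Classical Groups}, Second Edition, Princeton University Press, Princeton, (1946).

\end{thebibliography}

\end{document}
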